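\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbf{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\PP}{\mathbb{P}}

\title{Large global classical solutions to the compressible\\ Euler-Maxwell equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

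\begin{document}
\maketitle

\begin{abstract}
We study the three-dimensional compressible Euler-Maxwell equations with relaxation time $\tau$ and speed of light $1/\varepsilon$. We prove that data of size at most $\delta/\tau$ in the critical Besov space $B^{5/2}_{2,1}$ generate global classical solutions, for every pressure law with $P'>0$ and uniformly in $0<\tau,\varepsilon\le1$. The constant $\delta$ depends on the data only through a lower bound for the density and a bound for its perturbation in $B^{3/2}_{2,1}$. In particular, arbitrarily large data away from vacuum are admissible when $\tau$ is small. The order $1/\tau$ is sharp, since some data of size $C/\tau$ blow up. We also justify the non-relativistic limit for these solutions, and show that in the relaxation limit the density converges to that of the drift-diffusion equations at the rate $\tau$, uniformly in time and in $\varepsilon$.
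\end{abstract}

\noindent\textbf{Key words.} Euler-Maxwell equations, large classical solutions, Chemin-Lerner spaces, local energy decay, non-relativistic limit, relaxation limit

\smallskip
\noindent\textbf{AMS subject classifications.} 35L45, 35Q60, 76N10, 35B25, 35B44

\section{Introduction and main results}

In a semiconductor operated at high frequency, the electrons behave as a compressible charged fluid. They lose momentum to the lattice and exchange energy with the electromagnetic field that they generate. With the Debye length normalized to one, the model is the Euler-Maxwell system
\begin{equation}\label{EM}
\left\{\begin{array}{l}
\partial_tn+\nabla\cdot(nu)=0,\\
\partial_t(nu)+\nabla\cdot(nu\otimes u)+\nabla P(n)=-n(E+\varepsilon u\times B)-nu/\tau,\\
\varepsilon\partial_tE-\nabla\times B=\varepsilon nu,\qquad \varepsilon\partial_tB+\nabla\times E=0,\\
\nabla\cdot E=\bar n-n,\qquad\nabla\cdot B=0,
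\end{array}\right.
\end{equation}
for $(t,x)\in[0,\infty)\times\R^3$. Here $n,u,E,B$ are the density, the velocity, the electric field and the magnetic field. The constant $\bar n>0$ is the doping profile, $\tau\in(0,1]$ is the relaxation time, and $\varepsilon\in(0,1]$ is the inverse of the speed of light. We assume that $P\in C^\infty(0,\infty)$ and $P'>0$, which covers $P(n)=P_0n^\gamma$ for all $\gamma\ge1$. Fix $\overline B\in\R^3$ and put
\[
W=(n-\bar n,\,u,\,E,\,B-\overline B).
\]
The initial data are always assumed to be compatible:
\begin{equation}\label{data}
W|_{t=0}=W_0=(n_0-\bar n,u_0,E_0,B_0-\overline B),\qquad \nabla\cdot E_0=\bar n-n_0,\quad\nabla\cdot B_0=0.
\end{equation}
Friction prevents small solutions from forming shocks. Our aim is to find how large the data may be, in terms of $\tau$, before this protection fails.

\subsection{Singular limit analysis}

Let $\cE[a]=\nabla(-\Delta)^{-1}a$. As $\varepsilon\to0$ with $\tau$ fixed, \eqref{EM} formally reduces to the Euler-Poisson equations
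\begin{equation}\label{EP}
\left\{\begin{array}{l}
\partial_tn+\nabla\cdot(nu)=0,\qquad E=\cE[n-\bar n],\\
\partial_t(nu)+\nabla\cdot(nu\otimes u)+\nabla P(n)=-nE-nu/\tau.
\end{array}\right.
\end{equation}
For the limit $\tau\to0$ we use the slow time scale of Marcati and Natalini \cite{MN}:
\begin{equation}\label{scale}
(n^{\tau,\varepsilon},v^{\tau,\varepsilon},E^{\tau,\varepsilon},B^{\tau,\varepsilon})(t,x)=\Big(n,\frac u\tau,E,B\Big)\Big(\frac t\tau,x\Big).
\end{equation}
Drop the superscripts and set $\kappa=\tau\varepsilon$ and $D_t=\partial_t+v\cdot\nabla$. The system becomes
\begin{equation}\label{EMs}
\left\{\begin{array}{l}
\partial_tn+\nabla\cdot(nv)=0,\\
\tau^2D_tv+v+\kappa v\times B=-n^{-1}\nabla P(n)-E,\\
\partial_tE-\kappa^{-1}\nabla\times B=nv,\qquad\partial_tB+\kappa^{-1}\nabla\times E=0,
\end{array}\right.
\end{equation}
with the same constraints. Whether or not $\varepsilon$ also tends to zero, the formal limit $\cN$ of the density solves the drift-diffusion equation
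\begin{equation}\label{DD}
\partial_t\cN=\cD(\cN):=\Delta P(\cN)+\cE[\cN-\bar n]\cdot\nabla\cN-\cN(\cN-\bar n),\qquad\cN|_{t=0}=n_0.
\end{equation}

\subsection{Main results}

Global weak solutions of \eqref{EM} in one dimension were obtained by Chen, Jerome and Wang \cite{CJW}. In three dimensions, global smooth solutions near equilibrium were constructed by Peng, Wang and Gu \cite{PWG}, Duan \cite{Du}, and Ueda, Wang and Kawashima \cite{UWK}. Our starting point is the work of Xu \cite{X}, who reached the critical regularity under the condition $\|W_0\|_{B^{5/2}_{2,1}}\le\delta_0$, with $\delta_0$ independent of $(\tau,\varepsilon)$. For $\varepsilon=1$, Crin-Barat, Peng, Shou and Xu \cite{CPSX} weakened this to the smallness of a hybrid norm. It measures the frequencies below $1$ in $\dot B^{1/2}_{2,1}$, those between $1$ and $1/\tau$ in $\dot B^{3/2}_{2,1}$, and the higher ones in $\dot B^{5/2}_{2,1}$ with a factor $\tau$. They also obtained the rate $\tau$ in the relaxation limit; see \cite{CPS} for Sobolev spaces. All these results on smooth solutions require $W_0$ to be small in $L^\infty$.

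Large data have been treated for models without a magnetic field. We mention Nishibata and Suzuki \cite{NS} in one dimension, and Peng \cite{P} for the damped isothermal Euler equations. Recently Peng, Shou and Xu \cite{PSX}, and Choi and Jung \cite{CJ} on the torus, solved the \emph{isothermal} system \eqref{EP} globally for large data in integer-order Sobolev spaces, when $\tau$ is small in terms of the data. The argument of \cite{PSX} closes under the condition $\tau K\exp(C\exp(CK^2))\ll1$, where $K$ is the norm of the data.

We treat the full system, with a general pressure and at the critical regularity, under the condition $\tau K\ll1$. Write $\cB^s=B^s_{2,1}(\R^3)$, and let $\PP$ be the projection onto divergence-free fields. Let $m_0,m_1$ be the Fourier multipliers
\[
m_0=\min\Big\{1,\frac{\varepsilon}{\tau|\xi|}\Big\},\qquad m_1=\min\Big\{1,\frac{|\xi|}{\tau\varepsilon}\Big\}.
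\]
The Chemin-Lerner spaces $\tL^q\cB^s$ are recalled in Sect.~\ref{sec:tools}.

\begin{theorem}\label{thm:main}
For every $M\ge1$ there are $\delta,C>0$, depending only on $M,P,\bar n$ and $\overline B$, with the following property. Let $0<\tau,\varepsilon\le1$, and let $W_0\in\cB^{5/2}$ satisfy \eqref{data},
\begin{equation}\label{hypM}
n_0\ge1/M,\qquad\|n_0-\bar n\|_{\cB^{3/2}}\le M,
\end{equation}
and
\begin{equation}\label{hyp}
\|W_0\|_{\cB^{5/2}}\le\delta/\tau.
\end{equation}
Then \eqref{EM}--\eqref{data} has a unique global classical solution with $W\in C([0,\infty);\cB^{5/2})\cap C^1([0,\infty);\cB^{3/2})$. It satisfies $1/(2M)\le n\le C$ and
\begin{multline}\label{main}
\|W\|_{\tL^\infty\cB^{5/2}}+\frac1{\sqrt\tau}\|u\|_{\tL^2\cB^{5/2}}\\
+\sqrt\tau\,\big\|\big(n-\bar n,\ m_0\PP E,\ m_0m_1(B-\overline B)\big)\big\|_{\tL^2\cB^{5/2}}\le C\|W_0\|_{\cB^{5/2}}.
\end{multline}
\end{theorem}

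\begin{remark}
Every $W_0\in\cB^{5/2}$ with $\inf n_0>0$ is admissible for small $\tau$, uniformly in $\varepsilon$. The velocity and the electromagnetic field may even have amplitude of order $1/\tau$. In three dimensions the theorem contains the global existence statement of \cite{X}. The weight $m_0$ reflects the regularity loss found in \cite{Du,UWK}. The weighted field norms in \eqref{main} replace the unweighted ones stated in \cite{X}, which we neither use nor claim.
\end{remark}

\begin{corollary}\label{cor}
The solution in Theorem \ref{thm:main} satisfies $\|\nabla W(t)\|_{\cB^{3/2}}\to0$ as $t\to\infty$.
\end{corollary}

Next we show that \eqref{hyp} is optimal up to the value of $\delta$. Fix a smooth radial function $\chi\ge0$, $\chi\not\equiv0$, supported in the unit ball.

\begin{theorem}[\textbf{Blow-up}]\label{thm:blow}
Let $P$ be convex and $\overline B=0$. There is $K_0>0$ such that for all $0<\tau,\varepsilon\le1$ and $\tau\le\ell\le1$, the solution with data
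\[
n_0=\bar n,\qquad E_0=B_0=0,\qquad u_0(x)=K_0\tau^{-1}\chi(x/\ell)\,x
\]
has lifespan at most $\tau$. These data satisfy $\|W_0\|_{\cB^s}\le C_sK_0\tau^{-1}\ell^{5/2-s}$ for $s>0$.
\end{theorem}

\begin{remark}
For such $P$ and $\overline B$, and for fixed large $M$, the largest admissible radius in \eqref{hyp} is therefore comparable to $1/\tau$. The choice $\ell=\tau$ shows that $\cB^{5/2}$ cannot be replaced in \eqref{hyp} by $\cB^s$ with $s<5/2$. We do not know whether the second condition in \eqref{hypM} can be weakened to an upper bound for $n_0$. Also, \cite{CPSX} allows small data that are not square integrable, and we do not cover those.
\end{remark}

We now turn to the singular limits.

\begin{theorem}[\textbf{Non-relativistic limit}]\label{thm:NR}
Fix $\tau$ and $W_0$ as in Theorem \ref{thm:main}. Then \eqref{EP} has a unique global classical solution $(n^0,u^0,E^0)$ with data $(n_0,u_0)$ such that $(n^0-\bar n,u^0,E^0)\in C([0,\infty);\cB^{5/2})$. As $\varepsilon\to0$, we have $(n,u)\to(n^0,u^0)$ in $C([0,T];H^s_{\rm loc})$ for all $T>0$ and $s<5/2$, and $(E,B-\overline B)\rightharpoonup(E^0,0)$ weakly$^\star$ in $L^\infty(0,\infty;L^2)$.
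\end{theorem}

\begin{theorem}[\textbf{Relaxation limit and combined limits}]\label{thm:rel}
Under the assumptions of Theorem \ref{thm:main}, equation \eqref{DD} has a global solution $\cN$, and the rescaled solution \eqref{scale} satisfies
\begin{equation}\label{rate}
\|n^{\tau,\varepsilon}-\cN\|_{\tL^\infty\cB^{3/2}\cap\tL^2\cB^{5/2}}\le C\tau\|W_0\|_{\cB^{5/2}}\big(1+\|n_0-\bar n\|_{\cB^{5/2}}\big)
\end{equation}
on $[0,\infty)$. Moreover, for every $T>0$,
\begin{equation}\label{rate2}
\sup_{z\in\R^3}\|(\PP E^{\tau,\varepsilon},B^{\tau,\varepsilon}-\overline B)\|_{L^2(0,T;H^2(|x-z|<1))}\le C\sqrt{\tau\varepsilon(1+T)}\,\|W_0\|_{\cB^{5/2}}.
\end{equation}
The constant $C$ depends only on $M,P,\bar n$ and $\overline B$.
\end{theorem}

\begin{remark}
From \cite{P,PSX,CJ} we take the strategy of comparing the density with the parabolic limit, which has a maximum principle. The correction of the density by the divergence of the momentum appears in \cite{CJ}. Two new difficulties arise here. First, \eqref{DD} is quasilinear and its data are bounded only in a scaling-critical norm. We handle this by the De Giorgi-Nash-Moser estimate. Second, in the time scale \eqref{scale} the electrons are driven by a transverse wave of amplitude up to $\delta/\tau$, which cannot be treated as a source term. We pass to Lagrangian coordinates for the fast part of the velocity, in the spirit of \cite{Da}. Local energy decay shows that these coordinates stay close to the identity. Poynting's identity and the Stein-Tomas theorem control the compression that the wave produces.
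\end{remark}

Sect.~\ref{sec:tools} collects the function spaces and the linear estimates. Sect.~\ref{sec:proofs} contains the proofs. After recalling the local theory, we study \eqref{DD} in Sect.~\ref{sec:DD} and prove Theorem \ref{thm:main} in Sect.~\ref{sec:apriori}. The last three subsections treat blow-up and the limits.

\medskip
\textbf{Notations.} We write $f\lesssim g$ for $f\le Cg$, where $C$ never depends on $\tau$, $\varepsilon$ or the time interval. The norm and inner product of $L^2(\R^3)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. In $L^qL^p$ the time variable comes first.

\section{Tools}\label{sec:tools}

Let $\Delta_j$ ($j\ge-1$) be the nonhomogeneous dyadic blocks, and put $S_j=\sum_{k<j}\Delta_k$ and $f_j=\Delta_jf$; see \cite{BCD}. On a given time interval,
\[
\|f\|_{\cB^s}=\sum_j2^{js}\|f_j\|,\qquad\|f\|_{\tL^q\cB^s}=\sum_j2^{js}\|f_j\|_{L^qL^2},\qquad\cS:=\tL^\infty\cB^{3/2}\cap\tL^2\cB^{5/2}.
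\]
Note that $\tL^1\cB^s=L^1\cB^s$. If $I$ is divided into intervals $I_k$, Minkowski's inequality gives
\begin{equation}\label{split}
\sum_k\|f\|^2_{\tL^2(I_k;\cB^s)}\le\|f\|^2_{\tL^2(I;\cB^s)}.
\end{equation}
So $I$ can be cut into at most $1+\omega^{-2}\|f\|^2_{\tL^2(I;\cB^s)}$ intervals, on each of which this norm is at most $\omega$.

We also need norms in which the time integration is done locally in space.

\begin{definition}
Put $f^\sharp(t,z)=\|f(t)\|_{L^2(|x-z|<1)}$. If $X$ is one of the mixed Lebesgue spaces $L^q_tL^p_z$ or $L^p_zL^q_t$, set
\[
\|f\|_{X^s}=\sum_{j\ge-1}2^{js}\|(f_j)^\sharp\|_X.
\]
We write $Z^s_{p,q}$ for $X^s$ when $X=L^p_zL^q_t$, and $\cM^s=Z^s_{\infty,\infty}$.
\end{definition}

The choice $X=L^q_tL^2_z$ gives $\tL^q\cB^s$, up to a constant. Also $\tL^\infty\cB^s\subset\cM^s$ and $L^1\cB^s\subset Z^s_{2,1}\cap Z^s_{\infty,1}$.

\begin{lemma}\label{lem:prod}
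Let $s>0$, and suppose that H\"older's inequality gives $X_1\cdot X_2\subset X$. Then
\begin{equation}\label{prod}
\|fg\|_{X^s}\lesssim\|f\|_{X_1^{\max\{s,3/2\}}}\|g\|_{X_2^s}.
\end{equation}
If $1/q=1/q_1+1/q_2=1/q_3+1/q_4$, then
\begin{equation}\label{tame}
\|fg\|_{\tL^q\cB^s}\lesssim\|f\|_{L^{q_1}L^\infty}\|g\|_{\tL^{q_2}\cB^s}+\|g\|_{L^{q_3}L^\infty}\|\nabla f\|_{\tL^{q_4}\cB^{s-1}}.
\end{equation}
If $g(t)\in L^6$ and $X=L^q_tL^\infty_z$, then
\begin{equation}\label{sob}
\|g\|_{X^{s+1}}\lesssim\|\nabla g\|_{\tL^q\cB^s}.
\end{equation}
\end{lemma}

\begin{proof}
We have $(k*f)^\sharp\le|k|*f^\sharp$, and $X$ is invariant under translations in $z$. Hence convolution with an $L^1$ kernel is bounded for the norm $\|f^\sharp\|_X$. Write $f_j=k_j*f_j$ with $k_j=2^{3j}k(2^j\cdot)$ and $k$ a Schwartz function. Then $|f_j(x)|\lesssim\int k_j^\sharp(y)(f_j)^\sharp(x-y)\,dy$ and $\int k_j^\sharp\lesssim2^{3j/2}$. This gives the Bernstein inequality
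\[
\Big\|\sup_{|x-z|<1}|f_j(t,x)|\Big\|_X\lesssim2^{3j/2}\|(f_j)^\sharp\|_X.
\]
Now use $fg=\sum_{j\ge-1}S_{j+1}f\,g_j+\sum_{j\ge0}f_j\,S_jg$. The $j$th terms have spectrum in a ball of radius $C2^j$. Since $s>0$, it suffices to sum their norms with the weights $2^{js}$. The local suprema of $S_{j+1}f$ and $S_jg$ are bounded in $X_1$ and $X_2$ by $C\|f\|_{X_1^{3/2}}$ and $C2^{j(3/2-s)_+}\|g\|_{X_2^s}$, which proves \eqref{prod}. The same decomposition gives \eqref{tame}. Finally, \eqref{sob} follows from $\|g_{-1}\|_{L^6}\lesssim\|\nabla g_{-1}\|$.
\end{proof}

Thus for $s\ge3/2$ the space $\cM^s$ is a Banach algebra with unit, and it multiplies every $X^{s'}$ with $0<s'\le s$. Moreover $\cS$ is an algebra. The next lemma is standard; see \cite[Sects.~2.8 and 2.10]{BCD}.

\begin{lemma}\label{lem:comm}
Let $s>0$, and let the exponents be as in \eqref{tame}. Then
\[
\sum_j2^{js}\|[f,\Delta_j]\nabla g\|_{L^qL^2}\lesssim
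\begin{cases}
\|f\|_{\tL^{q_1}\cB^{5/2}}\|g\|_{\tL^{q_2}\cB^s}&\text{if }s\le5/2,\\
\|\nabla f\|_{L^{q_1}L^\infty}\|g\|_{\tL^{q_2}\cB^s}+\|\nabla g\|_{L^{q_3}L^\infty}\|f\|_{\tL^{q_4}\cB^s}&\text{for all }s.
\end{cases}
\]
If $G$ is smooth and $G(0)=0$, then $\|G(f)\|_{\tL^q\cB^s}\le C\|f\|_{\tL^q\cB^s}$, where $C$ depends only on $s$, $G$ and a compact set containing the range of $f$.
\end{lemma}

\begin{lemma}\label{lem:change}
There are absolute constants $c_*,C_*$ with the following property. If $\Phi(t,x)=x+\phi(t,x)$ and $\|\phi\|_{\cM^{5/2}}\le c_*$, then $\Phi(t)$ is a diffeomorphism, and for every $X$,
\begin{align}
C_*^{-1}\|f\|_{X^s}\le\|f\circ\Phi\|_{X^s}&\le C_*\|f\|_{X^s},&&s=\tfrac12,\tfrac32,\tfrac52,\label{ch1}\\
\|\nabla(f\circ\Phi)-(\nabla f)\circ\Phi\|_{X^s}&\le C_*\|\phi\|_{\cM^{5/2}}\|\nabla f\|_{X^s},&&s=\tfrac12,\tfrac32.\label{ch2}
\end{align}
\end{lemma}

\begin{proof}
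For small $c_*$ we have $|\phi|+|\nabla\phi|\le1/2$. So $\Phi$ and its inverse are uniformly Lipschitz and move points by at most $1/2$. Estimating $f_k\circ\Phi$ and its gradient, we get
\[
\|(\Delta_j(f_k\circ\Phi))^\sharp\|_X\lesssim\min\{1,2^{k-j}\}\|(f_k)^\sharp\|_X,
\]
and likewise for $\Phi^{-1}$. Summation gives \eqref{ch1} for $s=1/2$. The norm $\|f\|_{X^{s+1}}$ is equivalent to $\|f\|_{X^s}+\|\nabla f\|_{X^s}$, and the matrix $I+\nabla\phi$ is invertible in $\cM^{3/2}$. The chain rule now gives the other cases and \eqref{ch2}.
\end{proof}

Let $\mathcal L(e,b)=(\nabla\times b,-\nabla\times e)$ be the Maxwell operator.

\begin{lemma}\label{lem:wave}
Let $w_0$ be a pair of divergence-free fields, and let $w(t)=\exp(t\mathcal L/\kappa)\Delta_jw_0$ for $t\in\R$. Then
\[
\|w^\sharp\|_{L^\infty_zL^2_t}+2^{-j/4}\|w^\sharp\|_{L^4_zL^2_t}\lesssim\sqrt\kappa\,\|\Delta_jw_0\|.
\]
\end{lemma}

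\begin{proof}
By scaling in $t$ we may take $\kappa=1$, and it suffices to consider $\exp(\pm it|D|)g$. Put $G_r(x)=\int_{|\xi|=r}\exp(ix\cdot\xi)\hat g\,d\sigma$. Plancherel's theorem in $t$ gives
\[
\int_\R|\exp(\pm it|D|)g(x)|^2dt=c\int_0^\infty|G_r(x)|^2dr.
\]
The trace inequality \cite{AH} and the Stein-Tomas theorem \cite[Chap.~IX]{St} state, after scaling, that
\[
\sup_z\|G_r\|_{L^2(|x-z|<1)}\lesssim\|\hat g\|_{L^2(|\xi|=r)},\qquad\|G_r\|_{L^4(\R^3)}\lesssim r^{1/4}\|\hat g\|_{L^2(|\xi|=r)}.
\]
Square and integrate in $r$. For the second bound use Minkowski's inequality and $\|w^\sharp\|_{L^4_zL^2_t}\lesssim\|w\|_{L^4_xL^2_t}$.
\end{proof}

We finish with the interior De Giorgi-Nash-Moser and Schauder estimates; see \cite[Chap.~III]{LSU} and \cite[Chaps.~IV and VI]{Li}. Let $Q_r=(-r^2,0]\times\{|x|<r\}$.

\begin{lemma}\label{lem:DGN}
Let $g$ be a smooth solution of $\partial_tg-\nabla\cdot(\theta\nabla g)-k\cdot\nabla g=f$ in $Q_1$, where $1/\Lambda\le\theta\le\Lambda$ and $|k|\le\Lambda$. Put $N=\|g\|_{L^2(Q_1)}+\|f\|_{L^\infty(Q_1)}$. There is $\nu=\nu(\Lambda)\in(0,1)$ such that $\|g\|_{C^{\nu/2,\nu}(Q_{1/2})}\le C(\Lambda)N$. If in addition $\|\theta\|_{C^{\nu/2,\nu}(Q_{1/2})}\le\Lambda'$, then $|\nabla g(0,0)|\le C(\Lambda,\Lambda')N$.
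\end{lemma}

\section{The proofs of main results}\label{sec:proofs}

Except in Sects.~\ref{sec:blow} and \ref{sec:NR}, we work in the slow time, that is, with \eqref{EMs}. We write
\[
a=n-\bar n,\quad F=B-\overline B,\quad W=(a,\tau v,E,F),\quad K=\|W_0\|_{\cB^{5/2}},\quad\eta=\tau K.
\]
We split $E=E^\parallel+E^\perp$, where $E^\parallel=\cE[a]$ and $E^\perp=\PP E$.

\subsection{Reformulation and local existence}

As in \cite{X}, we symmetrize with the sound speed. Let $\psi=\sqrt{P'(n)}$ and $\varrho=\int_{\bar n}^n\sqrt{P'(s)}\,ds/s$. The fluid equations become
\begin{equation}\label{sym}
D_t\varrho+\psi\nabla\cdot v=0,\qquad\tau^2D_tv+\psi\nabla\varrho+v+\kappa v\times B=-E.
\end{equation}
Together with Maxwell's equations this is a symmetric hyperbolic system. Its local theory is known; see \cite[Theorem 1.1]{X}, \cite{XK} and \cite[Chap.~4]{BCD}.

\begin{proposition}\label{prop:loc}
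If $W_0\in\cB^{5/2}$ satisfies \eqref{data} and $\inf n_0>0$, there is a unique maximal classical solution on some $[0,T^*)$. For each $T<T^*$ it has $\inf n>0$ on $[0,T]\times\R^3$, and
\[
W\in\tL^\infty(0,T;\cB^{5/2})\cap C([0,T];\cB^{5/2})\cap C^1([0,T];\cB^{3/2}).
\]
If $T^*<\infty$, then $\|W(t)\|_{\cB^{5/2}}+\|1/n(t)\|_{L^\infty}$ is unbounded on $[0,T^*)$.
\end{proposition}

\subsection{The drift-diffusion equations}\label{sec:DD}

We first show that \eqref{DD} is stable under errors which appear behind a time derivative. Define
\[
\|r\|_{\cS_\tau}=\sum_j2^{3j/2}\big(\|r_j\|_{L^\infty L^2}+\min\{2^j,\tau^{-1}\}\|r_j\|_{L^2L^2}\big).
\]
This norm is at most $\|r\|_\cS$. It is also at most $\|r\|_{\tL^\infty\cB^{3/2}}+\tau^{-1}\|r\|_{\tL^2\cB^{3/2}}$.

\begin{lemma}\label{lem:stab}
Let $1/\Lambda\le n_i\le\Lambda$ and $\|n_i-\bar n\|_\cS\le\Lambda$ for $i=1,2$. Suppose that $d=n_1-n_2$ and $r$ are continuous in time with values in $L^2$, and that
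\[
\partial_t(d+r)=\cD(n_1)-\cD(n_2)+f.
\]
Then
\[
\|d\|_\cS\le C(\Lambda)\big(\|d(0)\|_{\cB^{3/2}}+\|f\|_{\tL^2\cB^{1/2}}+\|r\|_{\cS_\tau}+\tau\|\partial_td\|_{\tL^2\cB^{3/2}}\big).
\]
If $r=0$, the last term may be omitted.
\end{lemma}

\begin{proof}
Put $\theta=\int_0^1P'(n_2+sd)\,ds$, which is bounded above and below. Then
\[
\partial_t(d_j+r_j)-\nabla\cdot(\theta\nabla d_j)+\bar nd_j=\nabla\cdot G^j+H^j,
\]
where
\begin{align*}
G^j&=[\Delta_j,\theta]\nabla d+\Delta_j(d\nabla\theta),\\
H^j&=\Delta_j\big(f+\cE[d]\cdot\nabla n_1+\cE[n_2-\bar n]\cdot\nabla d-(n_1+n_2-2\bar n)d\big).
\end{align*}
Work on a subinterval $I=[t_0,t_1]$, and let $\omega=\|(n_1-\bar n,n_2-\bar n)\|_{\tL^2(I;\cB^{5/2})}$. Set $\gamma_j=\|G^j\|_{L^2L^2}+2^{-j}\|H^j\|_{L^2L^2}$. Lemmas \ref{lem:prod} and \ref{lem:comm}, with \eqref{sob} for the two fields, give
\[
\sum_j2^{3j/2}\gamma_j\lesssim\|f\|_{\tL^2\cB^{1/2}}+\omega\|d\|_{\tL^\infty\cB^{3/2}}.
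\]
If $2^j\le1/\tau$, test the equation with $d_j+r_j$. If $2^j>1/\tau$, test it with $d_j$ and use
\[
\Big|\int_{t_0}^t\langle\partial_tr_j,d_j\rangle\,dt'\Big|\le2\|r_j\|_{L^\infty L^2}\|d_j\|_{L^\infty L^2}+\|r_j\|_{L^2L^2}\|\partial_td_j\|_{L^2L^2}.
\]
In both cases,
\begin{multline*}
\|d_j\|_{L^\infty L^2}+2^j\|d_j\|_{L^2L^2}\lesssim\|d_j(t_0)\|+\gamma_j+\|r_j\|_{L^\infty L^2}\\
+\min\{2^j,\tau^{-1}\}\|r_j\|_{L^2L^2}+\tau\|\partial_td_j\|_{L^2L^2},
\end{multline*}
and the last term is not needed if $r=0$. Sum with the weights $2^{3j/2}$. When $\omega$ is small, the term containing it is absorbed. By \eqref{split}, at most $C(\Lambda)$ such intervals are needed.
\end{proof}

\begin{proposition}\label{prop:DD}
Let $a_0=n_0-\bar n\in\cB^{5/2}$ satisfy \eqref{hypM}. Then \eqref{DD} has a global solution with $\inf n_0\le\cN\le\sup n_0$, and on $[0,\infty)$,
\begin{equation}\label{DDest}
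\|\cN-\bar n\|_\cS\le C_M\|a_0\|_{\cB^{3/2}},\qquad\|\nabla\cN\|_\cS+\|\partial_t\cN\|_{\tL^2\cB^{3/2}}\le C_M\|a_0\|_{\cB^{5/2}}.
\end{equation}
\end{proposition}

\begin{proof}
Mollification with a nonnegative kernel preserves \eqref{hypM}. Once \eqref{DDest} is known for the mollified data, Lemma \ref{lem:stab} shows that the solutions converge in $\cS$. So we may assume that $a_0\in H^\infty$, and consider the maximal smooth positive solution given by the classical local theory. Constants in this proof depend on $M$.

Put $\fa=\cN-\bar n$, $\theta=P'(\cN)$ and $\cE=\cE[\fa]$. Then
\begin{equation}\label{lin}
\partial_t\fa-\nabla\cdot(\theta\nabla\fa)-\cE\cdot\nabla\fa=-\cN\fa.
\end{equation}
As in \cite{PSX,CJ}, the maximum principle gives $\inf n_0\le\cN\le\sup n_0$. It then gives $\|\fa(t)\|_{L^\infty}\le\exp(-t/M)\|a_0\|_{L^\infty}$. Since $\nabla\cdot\cE=-\fa$, we also have
\[
\frac d{dt}\|\fa\|^2\le-\int(\bar n+\cN)\fa^2\,dx\le-\bar n\|\fa\|^2.
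\]
Hence $\|\cE\|_{L^\infty}\lesssim\|\fa\|_{L^2\cap L^\infty}\lesssim\exp(-ct)$.

The main point is the bound
\begin{equation}\label{lip}
\int\|\nabla\fa(t)\|_{L^\infty}^2\,dt\le C_M,
\end{equation}
where the integral is over the lifespan. Fix $(t,x_0)$, and let $r=\min\{\sqrt t,1\}$ and $Q=(t,x_0)+Q_r$. Rescale \eqref{lin} from $Q$ to $Q_1$. The first part of Lemma \ref{lem:DGN} bounds the H\"older norm of $\fa$, and hence of $\theta$. The second part, applied to $\fa-c_0$ for any constant $c_0$, gives
\begin{equation}\label{grad}
r|\nabla\fa(t,x_0)|\lesssim r^{-5/2}\|\fa-c_0\|_{L^2(Q)}+r^2\|\fa\|_{L^\infty(Q)}.
\end{equation}
For $t\ge1$ take $c_0=0$ to get $\|\nabla\fa(t)\|_{L^\infty}\lesssim\exp(-t/M)$. For $t\le1$ take $c_0=\sum_{2^jr\le1}\Delta_ja_0(x_0)$, and let $\omega(x)=\exp(-|x-x_0|/r)$. Testing \eqref{lin} with $\omega(\fa-c_0)$ yields
\[
\frac d{dt'}\int\omega(\fa-c_0)^2dx\lesssim r^{-2}\int\omega(\fa-c_0)^2dx+r^5.
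\]
Therefore, for $0\le t'\le t=r^2$,
\begin{align*}
r^{-3/2}\|\omega^{1/2}(\fa(t')-c_0)\|&\lesssim r^2+r^{-3/2}\|\omega^{1/2}(a_0-c_0)\|\\
&\lesssim r^2+\sum_j\min\{2^jr,(2^jr)^{-3/2}\}\,2^{3j/2}\|\Delta_ja_0\|.
\end{align*}
In the last step we used the mean value theorem and Bernstein's inequality when $2^jr\le1$, and $\omega\le1$ otherwise. By \eqref{grad}, the last expression bounds $\sqrt t\,\|\nabla\fa(t)\|_{L^\infty}$. Its norm in $L^2((0,1),dt/t)$ is at most $C(1+\|a_0\|_{\cB^{3/2}})$, by the triangle inequality. This proves \eqref{lip}.

Finally, localize \eqref{DD} in the form
\[
\partial_t\fa_j-\nabla\cdot(\theta\nabla\fa_j)+\bar n\fa_j=\nabla\cdot\big([\Delta_j,\theta]\nabla\fa+\Delta_j(\fa\cE)\big).
\]
Test with $\fa_j$, and use \eqref{tame} and the second commutator estimate of Lemma \ref{lem:comm}. On any interval $[t_0,t_1]$ and for any $s>0$, we obtain
\[
\|\fa\|_{\tL^\infty\cB^s\cap\tL^2\cB^{s+1}}\le C_s\|\fa(t_0)\|_{\cB^s}+C_s\|(\fa,\nabla\fa,\cE)\|_{L^2L^\infty}\|\fa\|_{\tL^\infty\cB^s}.
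\]
By \eqref{lip} and the decay above, a bounded number of subdivisions gives $\|\fa\|_{\tL^\infty\cB^s\cap\tL^2\cB^{s+1}}\le C_{s,M}\|a_0\|_{\cB^s}$. So the solution is global. The cases $s=3/2$ and $s=5/2$, together with the equation, give \eqref{DDest}.
\end{proof}

\subsection{Uniform \textit{a priori} estimate and global existence}\label{sec:apriori}

\begin{proposition}\label{prop:apriori}
For $M,\Lambda\ge1$ there are $\delta_1,C_1>0$, independent of $\tau,\varepsilon$ and $T$, with the following property. Let the data satisfy \eqref{hypM} and $\eta\le\delta_1$. Suppose that the solution of \eqref{EMs} exists on $[0,T]$ and satisfies there
\begin{equation}\label{boot}
1/\Lambda\le n\le\Lambda,\qquad\|a\|_\cS\le\Lambda.
\end{equation}
Then
\begin{equation}\label{ap1}
\|W\|_{\tL^\infty\cB^{5/2}}+\|(v,m_0E^\perp,m_0m_1F)\|_{\tL^2\cB^{5/2}}\le C_1K.
\end{equation}
Moreover, there is a map $\Phi=x+\phi$ such that
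\begin{equation}\label{ap2}
\|\phi\|_{\cM^{5/2}}+\|n\circ\Phi-\cN\|_\cS\le C_1\eta\le c_*.
\end{equation}
\end{proposition}

We prove this through the lemmas below. In all of them the assumptions of the proposition are in force, constants depend on $M$ and $\Lambda$, and $\delta_1\le1$ is as small as needed. Recall that $\kappa\le\tau\le1$.

\begin{lemma}\label{lem:energy}
We have $\|W\|_{\tL^\infty\cB^{5/2}}+\|v\|_{\tL^2\cB^{5/2}}\lesssim K$.
\end{lemma}

\begin{proof}
We use the localized energy identity of \cite{X}. Put
\[
y_j^2=\|\varrho_j\|^2+\tau^2\|v_j\|^2+\bar n^{-1}(\|E_j\|^2+\|F_j\|^2).
\]
Apply $\Delta_j$ to \eqref{sym} and to Maxwell's equations, and integrate by parts. The terms $\langle E_j,v_j\rangle$ cancel, and $(v_j\times\overline B)\cdot v_j=0$. We get
\[
\tfrac12(y_j^2)'+\|v_j\|^2\le C\big(f^jy_j+g^j\|v_j\|\big),
\]
where
\begin{align*}
f^j={}&\|\nabla v\|_{L^\infty}\|\varrho_j\|+\|\nabla\psi\|_{L^\infty}\|v_j\|+\|[v,\Delta_j]\cdot\nabla\varrho\|+\|[\psi,\Delta_j]\nabla\cdot v\|+\|\Delta_j(av)\|,\\
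g^j={}&\tau^2\|\nabla v\|_{L^\infty}\|v_j\|+\tau^2\|[v,\Delta_j]\cdot\nabla v\|+\|[\psi,\Delta_j]\nabla\varrho\|+\kappa\|\Delta_j(v\times F)\|.
\end{align*}
On $I=[t_0,t_1]$ it follows that $\|y_j\|_{L^\infty}+\|v_j\|_{L^2L^2}\lesssim y_j(t_0)+\|f^j\|_{L^1}+\|g^j\|_{L^2}$.

Let $Y$ be the sum of the two norms in the lemma, taken on $I$, and let $\omega=\|a\|_{\tL^2(I;\cB^{5/2})}$. By Lemma \ref{lem:comm}, the norms of $\varrho$ and $a$ are equivalent and control those of $\psi-\sqrt{P'(\bar n)}$. The product and commutator estimates give
\[
\sum_j2^{5j/2}\|f^j\|_{L^1}\lesssim\omega Y,\qquad\sum_j2^{5j/2}\|g^j\|_{L^2}\lesssim\omega Y+\tau Y^2.
\]
Hence $Y\le C\|W(t_0)\|_{\cB^{5/2}}+C(\omega+\tau Y)Y$. If $\omega$ and $\tau\|W(t_0)\|_{\cB^{5/2}}$ are small, continuity in $t_1$ gives $Y\le2C\|W(t_0)\|_{\cB^{5/2}}$. By \eqref{split} and \eqref{boot}, a bounded number of such intervals covers $[0,T]$.
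\end{proof}

In particular $\|av\|_{L^1\cB^{5/2}}\lesssim K$, so that
\begin{equation}\label{current}
\|nv\|_{\tL^2\cB^{5/2}+L^1\cB^{5/2}}\lesssim K.
\end{equation}
Put $\mu=\kappa/\tau^2\ge\kappa$. Then $m_0=\min\{1,\mu/|\xi|\}$ and $m_1=\min\{1,|\xi|/\kappa\}$. Let $A=(-\Delta)^{-1}\nabla\times F$, so that
\[
\nabla\times A=F,\qquad\kappa\partial_tA=-E^\perp.
\]
The next lemma is a weighted version of the cross-term estimates in \cite{Du,UWK,CPSX}.

\begin{lemma}\label{lem:diss}
We have $\|(m_0E^\perp,m_0m_1F)\|_{\tL^2\cB^{5/2}}\lesssim K$.
\end{lemma}

\begin{proof}
Let a prime denote the operator $m_0\Delta_j\PP$. Then
\[
\tau^2\partial_tv'+E'=-f',\qquad f=v+\kappa v\times B+\tau^2v\cdot\nabla v.
\]
The first two terms of $f$ are $O(K)$ in $\tL^2\cB^{5/2}$. Since $|\xi|m_0\le\mu$, the third satisfies
\[
\tau^2\|m_0(v\cdot\nabla v)\|_{L^1\cB^{5/2}}\lesssim\tau^2(1+\mu)K^2\lesssim K.
\]
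Thus there are numbers $\gamma_j$ with $\sum_j2^{5j/2}\gamma_j\lesssim K$ such that
\[
\|(\tau v',E',F')\|_{L^\infty L^2}+\|v_j\|_{L^2L^2}+\|(f',(nv)')\|_{L^2L^2+L^1L^2}\le\gamma_j.
\]
Maxwell's equations give the two identities
\begin{align*}
\|E'\|^2&=-\tau^2\frac d{dt}\langle v',E'\rangle+\mu^{-1}\langle v',\nabla\times F'\rangle+\tau^2\langle v',(nv)'\rangle-\langle f',E'\rangle,\\
\|m_1F'\|^2&=\frac d{dt}\langle E',\kappa m_1^2A'\rangle+\|m_1E'\|^2-\langle(nv)',\kappa m_1^2A'\rangle.
\end{align*}
Since $m_0|\xi|/\mu\le m_1$ and $\kappa m_1\le|\xi|$, we have
\[
\mu^{-1}|\langle v',\nabla\times F'\rangle|\le\|v_j\|\|m_1F'\|,\qquad\|\kappa m_1^2A'\|\le\|m_1F'\|.
\]
Put $x=\|E'\|_{L^2L^2}$ and $y=\|m_1F'\|_{L^2L^2}$. Integration in time gives $x^2\lesssim\gamma_j(\gamma_j+x+y)$ and $y^2\lesssim x^2+\gamma_j(\gamma_j+y)$. Hence $x+y\lesssim\gamma_j$.
\end{proof}

This proves \eqref{ap1}. We now split $E^\perp$, $F$ and $A$ by sharp Fourier cut-offs. The superscripts lo, mid and hi refer to $|\xi|<\kappa$, $\kappa\le|\xi|<\mu$ and $|\xi|\ge\mu$. Define
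\[
w=(e,b)=\kappa(E^{\rm mid},F^{\rm mid}),\qquad\zeta=\kappa A^{\rm mid},\qquad\alpha=\kappa A^{\rm hi}.
\]
Then $\partial_t\zeta=-e/\kappa$, $\partial_t\alpha=-E^{\rm hi}$ and $\nabla\times\alpha=\kappa F^{\rm hi}$. Moreover,
\begin{equation}\label{weq}
\partial_tw=\kappa^{-1}\mathcal Lw+(J,0),\qquad J=\kappa(\PP(nv))^{\rm mid}.
\end{equation}

\begin{lemma}\label{lem:fields}
The following estimates hold:
\begin{gather}
\|(E^{\rm lo},F^{\rm lo})\|_{\cM^{3/2}}\lesssim\kappa^{3/2}K,\qquad\|\alpha\|_{\tL^\infty\cB^{5/2}\cap\tL^2\cB^{5/2}}\lesssim\tau^2K,\label{lohi}\\
\|(w,\nabla\zeta)\|_{\tL^\infty\cB^{5/2}\cap\tL^2\cB^{5/2}}+\|\zeta\|_{\cM^{5/2}}\lesssim\kappa K\le\eta,\label{mid}\\
\|(w,\nabla\zeta)\|_{Z^{5/2}_{\infty,2}}+\|w\|_{Z^{3/2}_{4,2}}\lesssim\sqrt\kappa\,\eta.\label{disp}
\end{gather}
\end{lemma}

\begin{proof}
The first bound is Bernstein's inequality. For $|\xi|\ge\mu$ we have $\kappa/|\xi|=\tau^2m_0m_1$, so the bound for $\alpha$ follows from \eqref{ap1}. In the middle range $m_0=m_1=1$, so \eqref{mid} follows from \eqref{ap1} and \eqref{sob}.

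For \eqref{disp}, add $w$ to both sides of \eqref{weq}. With $U(t)=\exp(t\mathcal L/\kappa)$ and $G=w+(J,0)$,
\[
w(t)=\exp(-t)U(t)w(0)+\int_0^t\exp(t'-t)U(t-t')G(t')\,dt'.
\]
By \eqref{current} and \eqref{mid}, $G=G^1+G^2$, where $G^1$ and $G^2$ are divergence-free and $\|G^1\|_{L^1\cB^{5/2}}+\|G^2\|_{\tL^2\cB^{5/2}}\lesssim\eta$. Lemma \ref{lem:wave} and Minkowski's inequality handle $w(0)$ and $G^1$. If $w^2$ is the contribution of $G^2$, the Cauchy-Schwarz inequality gives
\[
(w^2_j)^\sharp(t,z)^2\le\int_0^t\big(U(t-t')G^2_j(t')\big)^\sharp(z)^2\,dt'.
\]
Integrate in $t$, take the norm in $L^\infty_z$ or $L^2_z$, and apply Lemma \ref{lem:wave} again. This bounds $w$ by $C\sqrt\kappa\,\eta$ in $Z^{5/2}_{\infty,2}\cap Z^{9/4}_{4,2}$. The same argument applies to Riesz transforms of $w$, and hence to $\nabla\zeta$.
\end{proof}

Next we separate the initial layer. Write $v=v^0+v^1$, where $v^0$ solves the linear transport problem
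\[
\tau^2D_tv^0+v^0+\kappa v^0\times B=0,\qquad v^0|_{t=0}=u_0/\tau.
\]

\begin{lemma}\label{lem:layer}
We have $\|v^0\|_{L^1\cB^{5/2}}\lesssim\eta$ and $\tau\|v^1\|_{\tL^\infty\cB^{5/2}}+\|v^1\|_\cS\lesssim K$.
\end{lemma}

\begin{proof}
If $\tau^2D_tg+g+\kappa g\times B=f$, then
\[
\tau^2\frac d{dt}\|g_j\|+\|g_j\|\le\tau^2\|\nabla\cdot v\|_{L^\infty}\|g_j\|+\tau^2\|[v,\Delta_j]\cdot\nabla g\|+\kappa\|\Delta_j(g\times F)\|+\|f_j\|.
\]
We have $\|(\tau^2v,\kappa F)\|_{\tL^\infty\cB^{5/2}}\lesssim\eta$. So Young's inequality in time and absorption give
\[
\|g\|_{\tL^q\cB^s}\lesssim\tau^{2/q}\|g(0)\|_{\cB^s}+\|f\|_{\tL^q\cB^s},\qquad1\le q\le\infty,\quad s=\tfrac32,\tfrac52.
\]
Apply this to $v^0$ with $s=5/2$ and $q=1,2,\infty$. With Lemma \ref{lem:energy}, this gives all the bounds in $\cB^{5/2}$. Then apply it to $v^1$ with $s=3/2$ and $q=\infty$. Here $v^1(0)=0$, and $f=-n^{-1}\nabla P(n)-E$ is $O(K)$ in $\tL^\infty\cB^{3/2}$.
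\end{proof}

Let $\Gamma(t,x)$ be the inverse of the linear map $y\mapsto y+y\times b(t,x)$. The Neumann series and \eqref{mid} give
\begin{equation}\label{Gamma}
\|\Gamma-I\|_{\tL^\infty\cB^{5/2}\cap\tL^2\cB^{5/2}}\lesssim\eta.
\end{equation}
We define the fast velocity $V$ and the corrected density $\rho$ by
\[
V=v^0-\kappa^{-1}\Gamma e,\qquad\rho=n-\nabla\cdot\bq,\qquad\bq=n\Gamma\bp,\qquad\bp=\tau^2v^1-\alpha.
\]
From \eqref{boot}, \eqref{lohi}, \eqref{mid} and Lemma \ref{lem:layer},
\begin{equation}\label{pq}
\|(\bp,\bq)\|_\cS\lesssim\tau\eta,\qquad\|(\bp,\bq)\|_{\tL^\infty\cB^{5/2}}\lesssim\eta,\qquad\|v-V\|_{\tL^\infty\cB^{3/2}}\lesssim K.
\end{equation}
For the middle bound we used \eqref{tame}, which gives $\|\bq\|_{\tL^\infty\cB^{5/2}}\lesssim\eta+K\tau\eta$. Also $\|E^\parallel\|_{\cM^{5/2}}\lesssim1$, by \eqref{sob} and \eqref{boot}.

\begin{lemma}\label{lem:rho}
There is a field $g$ with $\|g\|_{\tL^2\cB^{3/2}}\lesssim\eta$ such that
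\begin{equation}\label{rhoeq}
\partial_t\rho+\nabla\cdot(\rho V)=\cD(n)+\nabla\cdot g.
\end{equation}
\end{lemma}

\begin{proof}
Since $-E^{\rm hi}=D_t\alpha-v\cdot\nabla\alpha$, the equation for $v^1$ reads
\[
v^1+v^1\times b=-D_t\bp-n^{-1}\nabla P(n)-E^\parallel-E^{\rm lo}-\kappa^{-1}e-g^1,
\]
where $g^1=v\cdot\nabla\alpha+v^1\times(\nabla\times\alpha+\kappa F^{\rm lo}+\kappa\overline B)$. By \eqref{lohi},
\[
\|g^1\|_{\tL^2\cB^{3/2}}\lesssim K(\tau^2K+\kappa^{5/2}K+\kappa)\lesssim\eta.
\]
Multiplying by $n\Gamma$, we obtain
\[
nv=nV-n\Gamma D_t\bp-\Gamma\big(\nabla P(n)+nE^\parallel+nE^{\rm lo}+ng^1\big).
\]
The continuity equation gives $nD_t(\Gamma\bp)=\partial_t\bq+\sum_k\partial_{x_k}(v^{(k)}\bq)$, where $v^{(k)}$ are the components of $v$. Therefore
\[
\nabla\cdot(n\Gamma D_t\bp)=\partial_t\nabla\cdot\bq+\nabla\cdot\big(v\,\nabla\cdot\bq+\bq\cdot\nabla v-n(D_t\Gamma)\bp\big).
\]
Insert these formulas in $\partial_tn=-\nabla\cdot(nv)$. Note that $\nabla\cdot E^{\rm lo}=0$ and $\cD(n)=\nabla\cdot(\nabla P(n)+nE^\parallel)$. We get \eqref{rhoeq} with
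\begin{align*}
g={}&(v-V)\nabla\cdot\bq+\bq\cdot\nabla v-n(D_t\Gamma)\bp\\
&+(\Gamma-I)\big(\nabla P(n)+nE^\parallel\big)+(n\Gamma-\bar nI)E^{\rm lo}+n\Gamma g^1.
\end{align*}
We have $D_tb=-\nabla\times E^{\rm mid}+v\cdot\nabla b$, so $\|D_t\Gamma\|_{\tL^2\cB^{3/2}}\lesssim K$. By \eqref{pq}, each term in the first line is $O(K\tau\eta)=O(\eta^2)$ in $\tL^2\cB^{3/2}$. The terms in the second line are $O(\eta)$, by \eqref{boot}, \eqref{Gamma}, \eqref{lohi} and the bound for $g^1$.
\end{proof}

Although $V$ may have size $\delta_1/\tau$, its flow is close to the identity, and its divergence is essentially a material derivative.

\begin{lemma}\label{lem:flow}
Let $\Phi=x+\phi$ solve $\partial_t\Phi=V\circ\Phi$ with $\Phi|_{t=0}=x$. Then $\|\phi\|_{\cM^{5/2}}\lesssim\eta$. Moreover, with $\beta=|w|^2/2$,
\begin{equation}\label{divV}
\nabla\cdot V=-(\partial_t+V\cdot\nabla)\beta+R,\qquad\|R\|_{Z^{3/2}_{2,1}}\lesssim\eta.
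\end{equation}
\end{lemma}

\begin{proof}
Since $V\in L^1(0,T;\cB^{5/2})$, we have $\partial_t\phi\in L^1(0,T;\cB^{5/2})$. Indeed, for a field of small norm this follows from Lemma \ref{lem:change}, by smoothing the field and using a continuity argument. In general one composes finitely many such flows. Thus the norm of $\phi$ in $\cM^{5/2}$ over $[0,T']$ is continuous in $T'$, and it vanishes at $T'=0$.

We have $\Gamma e=e-\Gamma(e\times b)$, so $V=\partial_t\zeta+v^0+\kappa^{-1}\Gamma(e\times b)$. Hence
\[
\phi(t)=\zeta(t)\circ\Phi(t)-\zeta(0)+\int_0^tH\circ\Phi\,dt',
\]
where
\[
H=v^0-v^0\cdot\nabla\zeta+\kappa^{-1}\Gamma(e\times b)+\kappa^{-1}(\Gamma e)\cdot\nabla\zeta.
\]
Lemma \ref{lem:layer}, \eqref{mid}, \eqref{disp} and \eqref{prod} give $\|H\|_{Z^{5/2}_{\infty,1}}\lesssim\eta+\kappa^{-1}(\sqrt\kappa\,\eta)^2\lesssim\eta$. Integration in time maps $Z^{5/2}_{\infty,1}$ into $\cM^{5/2}$. So \eqref{ch1} gives $\|\phi\|_{\cM^{5/2}}\lesssim\eta$ as long as this norm is at most $c_*$. The first claim follows by continuity.

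For the second, write $\Gamma e=e-e\times b+\Gamma((e\times b)\times b)$ and recall that $\nabla\cdot e=0$. Poynting's identity for \eqref{weq} is
\[
\kappa^{-1}\nabla\cdot(e\times b)=-\partial_t\beta+e\cdot J.
\]
So the formula in \eqref{divV} holds with
\[
R=\big(\nabla\cdot v^0+v^0\cdot\nabla\beta+e\cdot J\big)-\kappa^{-1}\Big((\Gamma e)\cdot\nabla\beta+\nabla\cdot\big(\Gamma((e\times b)\times b)\big)\Big).
\]
The first bracket is $O(\eta)$ in $L^1\cB^{3/2}$, by Lemma \ref{lem:layer}, \eqref{current} and \eqref{mid}. Each term of the second bracket is the product of two components of $w$, one component of $\nabla w$, and a factor bounded in $\cM^{3/2}$. Its contribution to the norm of $R$ is therefore at most
\[
C\kappa^{-1}\|w\|^2_{Z^{3/2}_{4,2}}\|\nabla w\|_{\cM^{3/2}}\lesssim\eta^3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
It remains to compare $\tilde n=n\circ\Phi$ with $\cN$. Put $\lambda=\exp(-\beta)$. By \eqref{mid}, $\|\lambda-1\|_{\tL^\infty\cB^{5/2}\cap\tL^2\cB^{5/2}}\lesssim\eta$. Equations \eqref{rhoeq} and \eqref{divV} give
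\[
(\partial_t+V\cdot\nabla)(\lambda\rho)=\lambda\big(\cD(n)+\nabla\cdot g\big)-\lambda\rho R.
\]
Compose with $\Phi$. Since $\|\cD(n)\|_{\tL^2\cB^{1/2}}\lesssim1$, we find
\begin{equation}\label{lag}
\partial_t(\tilde n+r^1)=\cD(n)\circ\Phi+f^1-R',
\end{equation}
where
\[
r^1=\big((\lambda-1)n-\lambda\nabla\cdot\bq\big)\circ\Phi,\qquad R'=(\lambda\rho R)\circ\Phi,\qquad\|f^1\|_{\tL^2\cB^{1/2}}\lesssim\eta.
\]
By \eqref{ch1}, \eqref{pq} and \eqref{divV}, we have $\|r^1\|_{\cS_\tau}+\|R'\|_{Z^{3/2}_{2,1}}\lesssim\eta$.

We first remove $R'$. Let $\sigma^j(t)=\int_0^t\exp(-4^j(t-t'))R'_j(t')\,dt'$. Young's inequality in time, for each fixed $z$, gives
\[
\|\sigma^j\|_{L^\infty L^2}+2^j\|\sigma^j\|_{L^2L^2}\lesssim\|(R'_j)^\sharp\|_{L^2_zL^1_t}.
\]
Hence $R'=\partial_tr^2+f^2$, where $r^2=\sum_j\sigma^j$ and $f^2=\sum_j4^j\sigma^j$ satisfy $\|r^2\|_\cS+\|f^2\|_{\tL^2\cB^{1/2}}\lesssim\eta$.

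Next we claim that
\begin{equation}\label{DPhi}
\|\cD(n)\circ\Phi-\cD(\tilde n)\|_{\tL^2\cB^{1/2}}\lesssim\eta.
\end{equation}
For the term $\Delta P(n)$, apply \eqref{ch2} twice. The term $n(n-\bar n)$ commutes with composition. For the drift term, let $k=E^\parallel\circ\Phi-\cE[\tilde n-\bar n]$. By \eqref{ch2}, both $\nabla\cdot k$ and $\nabla\times k$ are $O(\eta)$ in $\tL^\infty\cB^{1/2}$. Since $k(t)\in L^6$, \eqref{sob} gives $\|k\|_{\cM^{3/2}}\lesssim\eta$. The error in the drift term is
\[
k\cdot\nabla\tilde n+(E^\parallel\circ\Phi)\cdot\big((\nabla n)\circ\Phi-\nabla\tilde n\big),
\]
which is $O(\eta)$ in $\tL^2\cB^{1/2}$. This proves \eqref{DPhi}.

Thus $d=\tilde n-\cN$ vanishes at $t=0$ and solves the equation in Lemma \ref{lem:stab}, with $r=r^1+r^2$ and $\|r\|_{\cS_\tau}+\|f\|_{\tL^2\cB^{1/2}}\lesssim\eta$. Finally,
\[
\partial_t\tilde n=-\big(n\nabla\cdot v+(v-V)\cdot\nabla n\big)\circ\Phi
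\]
is $O(K)$ in $\tL^2\cB^{3/2}$, by \eqref{pq} and \eqref{boot}. So is $\partial_t\cN$, by \eqref{DDest}. Hence $\tau\|\partial_td\|_{\tL^2\cB^{3/2}}\lesssim\eta$, and Lemma \ref{lem:stab} gives \eqref{ap2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{hypM}, $\sup n_0\le M'$ for some $M'$ depending only on $M$ and $\bar n$. Choose
\[
\Lambda=4M+2(M'+1)+2C_*(C_MM+1),
\]
with $C_*$ from Lemma \ref{lem:change} and $C_M$ from \eqref{DDest}. Suppose that \eqref{boot} holds on $[0,T]$ and that $\eta\le\delta\le\delta_1$. The functions $n$ and $n\circ\Phi$ have the same range. So \eqref{ap2}, \eqref{ch1} and Proposition \ref{prop:DD} give
\begin{equation}\label{close}
1/M-C\eta\le n\le M'+C\eta,\qquad\|a\|_\cS\le C_*\big(C_M\|a_0\|_{\cB^{3/2}}+C_1\eta\big).
\end{equation}
For small $\delta$ this gives $n\ge1/(2M)$, and \eqref{boot} with $\Lambda/2$ in place of $\Lambda$. The quantities in \eqref{boot} are continuous in $T$, and the bounds are strict at $T=0$. Hence \eqref{boot} holds for all $T<T^*$. By \eqref{ap1} and Proposition \ref{prop:loc}, $T^*=\infty$. Estimate \eqref{close} also gives $\|a\|_{\tL^2\cB^{5/2}}\lesssim K$. Together with \eqref{ap1}, this is \eqref{main} in the original time variable.
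\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Fix $\tau$ and $\varepsilon$. The part of $W$ with frequencies in $\{1/N\le|\xi|\le N\}$ belongs to $L^2(0,\infty;L^2)$, by \eqref{main} and $E^\parallel=\cE[a]$. By the equations it is also Lipschitz in time with values in $L^2$, so it tends to zero. The other frequencies contribute to $\|\nabla W(t)\|_{\cB^{3/2}}$ an amount that tends to zero as $N\to\infty$. This is uniform in $t$, because $W\in\tL^\infty\cB^{5/2}$.
\end{proof}

\subsection{Blow-up}\label{sec:blow}

We use Sideris' averaging method, as adapted to damping in \cite{STW} and to plasmas in \cite{GT}, and keep track of $\tau$. Time is the original one in this subsection.

\begin{proof}[Proof of Theorem \ref{thm:blow}]
The bound on $\|W_0\|_{\cB^s}$ follows by scaling. Suppose that the solution exists on $[0,\tau]$. By uniqueness it is equivariant under $O(3)$, with $B$ transforming as a pseudovector. Hence $B=0$, $E$ is curl-free and $\partial_tE=nu$.

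Since the solution is Lipschitz, $(\varrho,u,E)$ solves the constant-coefficient acoustic system, together with $\partial_tE=0$, up to terms bounded pointwise by a multiple of $|(\varrho,u,E)|$. The local energy inequality then shows that $W=0$ for $|x|>\ell+t\sqrt{P'(\bar n)}$. As $t\le\tau\le\ell$, the support lies in a ball $\{|x|\le C\ell\}$.

Put $I(t)=\int nu\cdot x\,dx$. The momentum equation gives
\[
I'+\frac I\tau=\int n|u|^2dx+3\int(P(n)-P(\bar n))\,dx-\int nE\cdot x\,dx.
\]
The pressure term is nonnegative, since $P$ is convex and $\int(n-\bar n)\,dx=0$. Using $n=\bar n-\nabla\cdot E$ and $\nabla\times E=0$, we have
\[
-\int nE\cdot x\,dx=\frac12\int|E|^2dx-\bar n\int E\cdot x\,dx\ge-\bar n\int_0^tI\,dt'.
\]
The Cauchy-Schwarz inequality and conservation of mass give $I^2\le C\ell^5\int n|u|^2dx$. Thus $y(s)=\tau\ell^{-5}I(\tau s)$ satisfies, on $[0,1]$,
\[
y'\ge cy^2-y-\bar n\tau^2\int_0^sy\,ds',\qquad y(0)=K_0\bar n\int\chi(x)|x|^2dx,
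\]
where $c>0$ depends only on $P$ and $\bar n$. If $K_0$ is large, then $y$ is increasing and $y'\ge cy^2/2$. So $y$ becomes infinite no later than $s=2/(cy(0))<1$, a contradiction.
\end{proof}

\subsection{Non-relativistic limit}\label{sec:NR}

\begin{proof}[Proof of Theorem \ref{thm:NR}]
We follow the compactness argument of \cite{X}, in the original time. By \eqref{main} and the fluid equations, $W$ is bounded in $\tL^\infty\cB^{5/2}$ and $\partial_t(n,u)$ is bounded in $L^\infty\cB^{3/2}$, uniformly in $\varepsilon$. Along a subsequence, $(n,u)$ converges in $C([0,T];H^s_{\rm loc})$ for all $T$ and $s<5/2$, and $(E,F)$ converges weakly$^\star$ to some $(E^0,F^0)$.

Maxwell's equations give $\nabla\times E^0=\nabla\times F^0=0$, $\nabla\cdot F^0=0$ and $\nabla\cdot E^0=\bar n-n^0$. As these fields are in $L^2$, we get $F^0=0$ and $E^0=\cE[n^0-\bar n]$. So the limit solves \eqref{EP}, and $\partial_tE^0=(I-\PP)(n^0u^0)$. It belongs to $\tL^\infty\cB^{5/2}$ by Fatou's lemma. Each of its dyadic blocks is continuous in time, so it is continuous with values in $\cB^{5/2}$.

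Such solutions are Lipschitz. They are unique, by the $L^2$ estimate for the difference of two solutions in the variables $(\varrho,u,E)$. Hence the whole family converges.
\end{proof}

\subsection{Relaxation limit and combined limits}

\begin{proof}[Proof of Theorem \ref{thm:rel}]
Estimate \eqref{ap2} now holds for every $T$. Write
\[
(n-\cN)\circ\Phi=(n\circ\Phi-\cN)-\int_0^1\phi\cdot(\nabla\cN)(t,x+s\phi)\,ds.
\]
Apply Lemma \ref{lem:change} to $\Phi$ and to the maps $x+s\phi$, and recall that $\cM^{5/2}$ multiplies $\cS$. This gives
\[
\|n-\cN\|_\cS\lesssim\eta+\eta\|\nabla\cN\|_\cS,
\]
and \eqref{rate} follows from \eqref{DDest}.

The pair $(E^\perp,F)$ solves Maxwell's equations with speed $1/\kappa$ and source $\PP(nv)$. By \eqref{current}, the source is bounded by $C\sqrt{1+T}\,K$ in $L^1(0,T;\cB^{5/2})$. Duhamel's formula and Lemma \ref{lem:wave} give $\|(E^\perp,F)\|_{Z^{5/2}_{\infty,2}}\lesssim\sqrt{\kappa(1+T)}\,K$ on $[0,T]$, which implies \eqref{rate2}.
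\end{proof}

\end{document}
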